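# Dissipative particle dynamics with energy conservation: exact detailed balance at finite time-step

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm for dissipative particle dynamics with energy conservation is derived that satisfies detailed balance exactly, conservative forces included, for any time-step. It conserves total energy and total momentum, keeps the internal energies positive, and admits temperature-dependent friction and conductivity. The error of the Verlet map is written as a sum of pair terms, and each term is compensated by small random exchanges within the pair. No conservative move is rejected and no velocity is reversed. For smooth interactions the algorithm has weak order two, with a one-step error and a mean number of updates per particle that are bounded independently of the size of the system. Convergence over finite times is also proved.

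## 1 Introduction

Dissipative Particle Dynamics (DPD) represents a fluid by mesoscopic particles that interact through conservative, frictional and random pair forces [2]. These forces conserve momentum, so the model has hydrodynamic behaviour. Heat transport requires energy conservation as well. This is obtained by giving each particle an internal energy [3,4], and the resulting model is known as DPDE.

Mackie and Bonet Avalos [1] extended DPDE to temperature-dependent dissipative coefficients. They derived an Euler-like algorithm designed to conserve energy at each step. It satisfies detailed balance to first order in the time-step $\delta$, and negative internal energies have to be avoided by taking $\delta$ small.

Later algorithms separate a Verlet step from pairwise dissipative updates [5–7]. The Verlet step produces an energy drift, which can be removed by a projection, but a bias in the equilibrium averages remains [7]. Stoltz [8] treated each dissipative update as a one-dimensional Metropolis move. This guarantees positivity and makes those updates exact in equilibrium, leaving the Verlet step as the source of bias.

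That last bias is the hard one to remove in a large system. A Metropolis test on the whole Verlet step [9] requires $\delta\sim N^{-1/4}$ for $N$ particles [10]. Testing groups of particles separately scales well [11], but conserves neither momentum nor energy. Event-driven samplers preserve the Gibbs distribution through velocity jumps [12–14]. Those of Monmarché, Rousset and Zitt [15] also approximate Newtonian motion, to first order and without energy conservation. For purely Hamiltonian systems, integrators preserving both energy and volume have recently been proposed [16].

The algorithm derived here has three groups of properties.

- **Exactness (Result I).** For every $N$ and $\delta$, energy, momentum, positivity and detailed balance hold exactly.
- **Order and size (Result II).** For smooth interactions, the one-step weak error is $O(\delta^3)$ and the mean number of updates per particle is bounded, both uniformly in $N$.
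- **Finite times (Result III).** The algorithm converges at fixed $N$, with global error $O(\delta^2)$ for a class of models. Its conservative part converges pathwise, uniformly in $N$.

To our knowledge, no earlier DPDE algorithm combines the first two. The new ingredient is the compensation of the Verlet error by pair jumps of size $O(\delta)$. Jumps from the positive to the negative part of a flux are familiar from refs. [12–14], and the reduction of the dissipative updates to one dimension is taken from ref. [8].

Section 2 defines the model and derives the algorithm. Its equilibrium properties are proved in section 3 and its accuracy in section 4. Section 5 summarizes the results and their limits.

## 2 Dissipative particles with exact detailed balance

### 2.1 Definition of the model

The particle mass, Boltzmann's constant and the interaction range are set to one. We make the following assumptions.

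1. There are $N$ particles in a $d$-dimensional periodic box of side $L>2$, with no external field. A state $x$ consists of positions $q_i$, velocities $v_i$ and internal energies $u_i$. The physical region is $\Omega=\{u_i>0\text{ for all }i\}$. We write $r_{ij}=q_i-q_j$ and $v_{ij}=v_i-v_j$.

2. The pair potential $\psi(r)$ is even, Lipschitz, continuously differentiable for $r\ne0$, and zero for $|r|\ge1$. The force is $F=-\nabla\psi$, with $F(0)=0$. The usual soft DPD potential is included.

3. The particle entropy $s(u)$ is smooth and concave, with $\theta_i=1/s'(u_i)>0$. The function $e^{s(u)}$, extended by zero to $u\le0$, is continuously differentiable. For $s=\phi\ln u$ this means $\phi>1$, as in ref. [1].

4. With $\Theta_{ij}^{-1}=(\theta_i^{-1}+\theta_j^{-1})/2$, the friction $\zeta_{ij}$ and conductivity $\lambda_{ij}$ satisfy
$$\zeta_{ij}\Theta_{ij}=\omega^f(r_{ij})\,a^f(u_i,u_j),\qquad \lambda_{ij}\theta_i\theta_j=\omega^h(r_{ij})\,a^h(u_i,u_j).$$
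The weights $\omega\ge0$ are even, bounded and zero for $|r|\ge1$. The factors $a$ are arbitrary smooth, positive, symmetric functions.

It is convenient to replace $u_i$ by $w_i=u_i+\frac12\sum_{j\ne i}\psi(r_{ij})$, a change of variables with unit Jacobian. The conserved quantities are then
$$E=\sum_i\left(\tfrac12|v_i|^2+w_i\right),\qquad P=\sum_i v_i. \tag{2.1}$$
A *shell* is a set on which $E$ and $P$ are fixed. On a shell, $dx$ denotes Lebesgue measure after elimination of $v_N$ and $w_N$.

The microcanonical distribution is proportional to $\nu\,dx$, where
$$\nu=\exp\sum_i s(u_i)\ \text{ in }\Omega,\qquad \nu=0\ \text{ outside }\Omega. \tag{2.2}$$
On each shell $\nu$ is Lipschitz and has compact support. The canonical distribution $\mu$ has density proportional to $\nu e^{-\beta E}$ on the whole phase space.

### 2.2 Dynamics of the model

For a pair $(i,j)$ and a vector $\eta=(\eta_q,\eta_v)\in\mathbb R^{2d}$, define the exchange $T_\eta$ by
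$$\begin{aligned}
&q_i\to q_i+\eta_q,\quad q_j\to q_j-\eta_q,\quad v_i\to v_i+\eta_v,\quad v_j\to v_j-\eta_v,\\
&w_l\to w_l-\tfrac12\left(\eta_v\cdot v_{ij}+|\eta_v|^2\right)\quad (l=i,j).
\end{aligned}\tag{2.3}$$
These maps conserve $E$ and $P$ and satisfy $T_\eta T_{\eta'}=T_{\eta+\eta'}$. They are shears, so they preserve $dx$. Their generator is $D=(D_q,D_v)$, with
$$D_q=\partial_{q_i}-\partial_{q_j},\qquad D_v=\partial_{v_i}-\partial_{v_j}-\tfrac12v_{ij}(\partial_{w_i}+\partial_{w_j}).$$
The pair labels on $T$ and $D$ are left implicit.

Each pair has two dissipative channels $\alpha$. Friction acts along $Y=\hat r_{ij}\cdot D_v$, and conduction along $Y=\partial_{w_i}-\partial_{w_j}$. Observables evolve with the operator $\mathcal L=A+S$, where
$$A=\sum_i v_i\cdot\partial_{q_i}+\sum_{i<j}F(r_{ij})\cdot D_v,\qquad S=\sum_\alpha S_\alpha,\qquad S_\alpha g=\frac{\omega}{\nu}\,Y(\nu a\,Yg). \tag{2.4}$$
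The quantity $\omega aY\ln\nu$ equals $-\zeta_{ij}\hat r_{ij}\cdot v_{ij}$ for friction and $\lambda_{ij}(\theta_j-\theta_i)$ for conduction. Thus $\mathcal L$ is the adjoint of the Fokker–Planck operator of ref. [1], with its fluctuation-dissipation relations inserted. Newtonian motion leaves every $u_i$ constant, so $A\nu=0$.

#### 2.2.1 Derivation of the conservative step

Measure time from the middle of the step, so that $|t|\le\delta/2$. Define $\Psi_t(q^\circ,v^\circ,w^\circ)=(q,v,w)$ by
$$v_i=v_i^\circ+t\sum_{j\ne i}F(r_{ij}^\circ),\qquad q_i=q_i^\circ+tv_i,\qquad w_i=w_i^\circ-\frac t4\sum_{j\ne i}F(r_{ij}^\circ)\cdot(v_{ij}+v_{ij}^\circ). \tag{2.5}$$
The kinetic energy changes by $\frac t2\sum_{i<j}F(r^\circ_{ij})\cdot(v_{ij}+v^\circ_{ij})$, which cancels the change of $\sum_i w_i$. Hence $\Psi_t$ conserves $E$ and $P$.

The map is a product of shears, so it preserves $dx$. Its inverse is explicit because $q^\circ=q-tv$. The full step $\Psi_{\delta/2}\Psi_{-\delta/2}^{-1}$ is the drift-kick-drift Verlet map, with its energy error deposited locally in the internal energies.

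Put $F^\circ=F(r_{ij}-tv_{ij})$. Differentiating eq. (2.5) shows that the velocity field of this motion is
$$X_t=\sum_i v_i\cdot\partial_{q_i}+\sum_{i<j}\left(tF^\circ\cdot D_q+F^\circ\cdot D_v\right).$$
Its difference from Newtonian motion is therefore a sum of pair terms:
$$A-X_t=\sum_{i<j}z\cdot D,\qquad z=\left(-tF^\circ,\;F(r_{ij})-F^\circ\right). \tag{2.6}$$
Moreover $z=(\partial_vH_t,-\partial_rH_t)$ with $H_t(r,v)=\psi(r)-\psi(r-tv)$. So $z$ is divergence-free in the relative variables of the pair.

We now replace each missing field $z\cdot D$ by jumps that have the same effect on $\nu$. Let $\kappa(\xi)$ be the probability density on $\mathbb R^{2d}$ proportional to $\max(1-|\xi|^2,0)$. For each pair, set
$$G_t(x,\xi)=\kappa(\xi)\,z\cdot D\nu(x)+\delta^{-1}\nu(x)\,z\cdot\nabla\kappa(\xi), \tag{2.7}$$
with $z$ evaluated at $x$. This function obeys two identities:
$$\int G_t(x,\xi)\,d\xi=z\cdot D\nu(x),\qquad \int G_t(T_{\delta\xi}y,\xi)\,d\xi=0. \tag{2.8}$$
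The first is immediate. In the second, the integrand is $\delta^{-1}z\cdot\nabla_\xi[\kappa(\xi)\nu(T_{\delta\xi}y)]$. The bracket is Lipschitz with compact support and $z$ is divergence-free in $\xi$, so the integral vanishes.

Write $G^\pm=\max(\pm G,0)$. By eq. (2.8), the integral
$$M_t(y)=\int G^\pm_t(T_{\delta\xi}y,\xi)\,d\xi$$
is the same for both signs. The **conservative step** $\mathcal C$ runs from $t=-\delta/2$ to $t=\delta/2$ according to three rules.

1. Between events, the state follows $\Psi_{t'}\Psi_t^{-1}$.
2. Each pair has an event with mark in $d\xi$ at the rate $G_t^+(x,\xi)\,d\xi/\nu(x)$.
3. At an event, put $y=T_{-\delta\xi}x$. Draw $\xi'$ with density $G_t^-(T_{\delta\xi'}y,\xi')/M_t(y)$, and move to $T_{\delta\xi'}y$.

The auxiliary point $y$ need not lie in $\Omega$. The new state does, because $G$ vanishes wherever $\nu$ does. The case $M_t(y)=0$ has probability zero, and we then leave the state unchanged.

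The jump is the exchange $T_\eta$ with $\eta=\delta(\xi'-\xi)$, so $|\eta|\le2\delta$. The rules involve only forces and entropies near the pair, and they do not involve $\beta$. Events can be generated by thinning [17] and $\xi'$ by rejection sampling, so $M_t$ never has to be computed.

#### 2.2.2 Derivation of the dissipative step

Consider one channel with $\omega>0$. Put $\tau=\delta/2$ and $h=\tau\omega$. Along the line $x_\sigma=e^{\sigma Y}x$ the positions are fixed. With primes denoting derivatives in $\sigma$, define
$$B=\frac{(\nu a)'}{\nu},\qquad \gamma=\frac{B'}2-\frac{(\nu a^2)''}{4\nu a}. \tag{2.9}$$

Choose a smooth even function $\chi$, supported in $[-7/2,7/2]$, such that
$$0\le\chi\le\frac1{10},\qquad\int\sigma^2\chi\,d\sigma=2,\qquad\int\sigma^4\chi\,d\sigma=12. \tag{2.10}$$
The constant $3\cdot10^{-3/2}$ on $[-\sqrt{10},\sqrt{10}]$ has these moments. A slight smoothing, followed by an adjustment of height and width, gives such a $\chi$. Define
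$$\Phi(x,\sigma)=\left[\frac{\nu\,\max(1+h\gamma,0)}{\sqrt{ha}}\;\chi\!\left(\frac{\sigma}{\sqrt{ha}}\right)\right]_{\text{at }x_{\sigma/2}}. \tag{2.11}$$

The update $K_\alpha$ draws $\sigma$ from the uniform density $Q(x,\sigma)$ on $|\sigma|\le4\sqrt{ha(x)}$. It does nothing if $|\sigma|>1$, or if $u_i$ or $u_j$ would be multiplied by a factor outside $[1/2,2]$. Otherwise it moves to $x_\sigma$ with probability
$$\frac{\min\{\Phi(x,\sigma),\ \nu(x)Q(x,\sigma),\ \nu(x_\sigma)Q(x_\sigma,-\sigma)\}}{\nu(x)Q(x,\sigma)}. \tag{2.12}$$
Unlike the Metropolis integrators of refs. [8,18,19], this update deliberately stays put with a probability of order one. That leaves room for the correction $h\gamma$.

The **dissipative step** $\mathcal D$ applies all the $K_\alpha$ in a uniformly random order, with $K_\alpha=1$ where $\omega=0$. One step of the algorithm is
$$\mathcal K=\mathcal D\,\mathcal C\,\mathcal D. \tag{2.13}$$

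## 3 Thermodynamics of the algorithm

Every flow and every jump above conserves $E$ and $P$, so we may work on one shell. Let $\mathsf R$ denote velocity reversal. It maps the shell $(E,P)$ to $(E,-P)$.

We begin with the conservative step. Let $J_t^+(x,dx')$ be the jump rate defined by rules 2 and 3, summed over pairs. Let $J^-_t$ be the same rate with $G^+$ and $G^-$ interchanged. Since $T_\eta$ preserves $dx$,
$$\nu(x)\,dx\,J_t^+(x,dx')=\nu(x')\,dx'\,J^-_t(x',dx). \tag{3.1}$$
Indeed, for each pair both sides are the image of the measure
$$\frac{G_t^+(T_{\delta\xi}y,\xi)\,G_t^-(T_{\delta\xi'}y,\xi')}{M_t(y)}\,dy\,d\xi\,d\xi'$$
under $x=T_{\delta\xi}y$, $x'=T_{\delta\xi'}y$.

The total rates are $\Lambda^\pm=\nu^{-1}\sum_{i<j}\int G^\pm d\xi$. Equations (2.6) and (2.8), together with $A\nu=0$, give $X_t\ln\nu=\Lambda^--\Lambda^+$. Along any segment of the flow in $\Omega$, from $x_a$ to $x_b$, it follows that
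$$\nu(x_a)\,e^{-\int\Lambda^+dt}=\nu(x_b)\,e^{-\int\Lambda^-dt}. \tag{3.2}$$
A cusp of $\psi$ at the origin does not affect this, since $\dot r_{ij}=0$ at almost all times at which $r_{ij}=0$.

Start the process with the measure $\nu\,dx$. Consider a path up to time $t$ that stays in $\Omega$ and has finitely many jumps. Its weight is the initial measure, times $e^{-\int\Lambda^+}$ for each segment, times $J^+dt$ for each jump.

Apply eqs. (3.2) and (3.1) alternately, from the beginning of the path to its end, using the invariance of $dx$ under the flow. The weight becomes $\nu\,dx$ at the *final* point, times $e^{-\int\Lambda^-}$ for each segment, times $J^-dt$ for each jump. This is the weight of the same path for a process that runs backwards in time with rates $J^-$. Its total probability from any final point is at most one. Hence the distribution of surviving forward paths at time $t$ is at most $\nu\,dx$.

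No probability is lost, by an argument of the type used in ref. [20]. There are two possible losses.

- *Infinitely many jumps.* The bound just obtained shows that the expected number of jumps is at most a constant times $\int dt\int\Lambda^+\nu\,dx$. This is finite, because $G$ is bounded and has compact support on the shell.
- *Reaching $u_i=0$ along the flow.* By eq. (3.2), this would force $\int\Lambda^+dt=\infty$. The probability of doing so without a jump is zero.

The distribution at every time $t$ is therefore exactly $\nu\,dx$.

It remains to identify the backward process. Equation (2.5) gives $\mathsf R\Psi_t\mathsf R=\Psi_{-t}$. Put $\mathsf R\xi=(\xi_q,-\xi_v)$. Then $\mathsf RT_\xi\mathsf R=T_{\mathsf R\xi}$ and $z_{-t}(\mathsf Rx)=-\mathsf Rz_t(x)$, so
$$G_{-t}(\mathsf Rx,\mathsf R\xi)=-G_t(x,\xi).$$
Thus the backward process is the forward process with reversed velocities. The adjoint of $\mathcal C$ with respect to $\nu\,dx$ is $\mathsf R\mathcal C\mathsf R$.

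For the dissipative step, the map $(x,\sigma)\mapsto(x_\sigma,-\sigma)$ preserves $dx\,d\sigma$. It also preserves the numerator of eq. (2.12) and the restrictions on the move. Each $K_\alpha$ is therefore self-adjoint, and it commutes with $\mathsf R$. An ordering and its reverse are equally likely, so $\mathcal D$ has the same two properties. We have proved the following.

**Result I.** *Under assumptions 1–4, for every $N$, every $\delta>0$ and every shell, the algorithm is well defined from almost every initial state. Almost surely, each step has finitely many events, conserves $E$ and $P$, and keeps all $u_i$ positive. Furthermore,*
$$\nu(x)\,dx\,\mathcal K(x,dx')=\nu(x')\,dx'\,\mathcal K(\mathsf Rx',\mathsf R\,dx). \tag{3.3}$$

Every microcanonical and canonical distribution is consequently stationary. Equilibrium averages, and hence the equations of state, carry no time-step bias. By Jensen's inequality the relative entropy with respect to $\mu$ cannot increase in a step, so the $H$-theorem of ref. [1] holds for the algorithm itself. The rules depend only on relative positions and velocities, and they are Galilean-invariant.

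## 4 Accuracy of the algorithm

In this section $\delta\le1/2$ and $N/L^d\le\rho_0$. We add three assumptions.

5. The potential $\psi$ is smooth and non-negative. The functions $\sqrt{\omega^h}$ and $\sqrt{\omega^f}\,\hat r$ are smooth.
6. For $p\ge1$, $|s^{(p)}(u)|\le C_p(1+1/u)^p$ and $|\partial^pa|\le C_p\,a\,(1+1/u_i+1/u_j)^p$. Also $a\le C(1+u_i+u_j)^c$.
7. $\int_0^\infty(u^{-6}+u^p)\,e^{s(u)-\beta u}du<\infty$ for every $p\ge0$.

The example of ref. [1] has $s=\phi\ln u$, a friction independent of temperature, and $\lambda_{ij}\propto1/\theta_i\theta_j$. It satisfies assumptions 6 and 7 when $\phi>5$. Its spatial weights must be smoothed to satisfy assumption 5.

We write $\langle\cdot\rangle$ for equilibrium averages and $\|g\|=\int|g|\,d\mu$. By Result I, all the transition operators above are contractions in this norm. Constants $C,c$ may change from line to line. Unless stated otherwise, they do not depend on $N$, $L$ or $\delta$.

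### 4.1 Local observables

Fix *base* particles $1,\dots,k$ and a radius $R$. Let $\mathcal N$ be the set of particles within distance $R$ of a base particle, and put
$$V=\sum_{l\in\mathcal N}(1+|v_l|+u_l),\qquad U=1+\sum_{l\in\mathcal N}\frac1{u_l}.$$
A smooth function $g$ on $\Omega$ has *degree $n$* if it meets two conditions:

- its derivatives with respect to $(q_l,v_l,u_l)$ vanish whenever $l\notin\mathcal N$;
- its derivatives of each order $p\ge0$ are bounded by $C_pV^{c_p}U^{n+p}$.

For example, a function of the base particles with bounded derivatives has degree zero. Each of $A$, $S_\alpha$ and $S$ raises the degree by at most two and the radius by at most one.

Let $Z_n$ be the configurational integral of $n\le N$ particles. Jensen's inequality gives $Z_n/Z_{n-1}\ge L^d\exp(-\beta\rho_0\int\psi)$. Since $\psi\ge0$, the joint density of any $l$ positions is at most
$$Z_{N-l}/Z_N\le(C/L^d)^l. \tag{4.1}$$
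Under $\mu$, the $v_l$ and $u_l$ are independent of one another and of the positions.

Expand $V^cU^6$, with $c$ an integer, as a sum over particle labels. Each additional label has at most $N$ values and is confined to a bounded volume. It therefore contributes a bounded factor by eq. (4.1). Assumption 7 then gives
$$\langle V^cU^6\rangle\le C. \tag{4.2}$$

### 4.2 The conservative step

Let $J_{ij}$ be the jump generator of one pair. The full generator during $\mathcal C$ is
$$X_t+\sum_{i<j}J_{ij}=A+\mathcal E_t,\qquad\mathcal E_t=\sum_{i<j}(J_{ij}-z\cdot D).$$
We shall show that
$$\|\mathcal E_tg\|\le C\delta^2\qquad\text{for }g\text{ of degree }n\le4. \tag{4.3}$$

A pair contributes only if one of its members is within $R+4$ of the base, and either $|r_{ij}|\le1$ or $|r_{ij}-tv_{ij}|\le1$. For such a pair, form $V$ and $U$ with all particles within $R+10$ of the base, of $i$, or of $j$. At fixed velocities, each additional label is still confined to a bounded volume. The argument for eq. (4.2) thus gives
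$$\Big\langle\sum_{\text{contributing pairs}}V^cU^6\Big\rangle\le C. \tag{4.4}$$

Equations (2.6) and (2.7) give the following bounds, where $\Lambda_{ij}^\pm$ are the rates of the pair:
$$|z|+|Dz|\le C\delta V,\qquad|D\ln\nu|\le CVU,\qquad\Lambda_{ij}^\pm\le CV^2(1+\delta U). \tag{4.5}$$
Call a state *regular* if $\delta V^2U\le\varepsilon$, for a small fixed $\varepsilon$.

**Regular states.** An exchange with $|\eta|\le2\delta$ changes each affected $u_l$ by at most $C\delta V\le u_l/2$. It multiplies $\nu$ by $1+O(\delta VU)$. Hence, uniformly for $\xi,\xi'$ in the unit ball,
$$\frac{G_t(T_{\delta(\xi'-\xi)}x,\xi')}{\nu(x)}=\hat G(\xi')+O(\delta V^2U),\qquad\hat G=\delta^{-1}z(x)\cdot\nabla\kappa. \tag{4.6}$$
The case $\xi'=\xi$ covers the departure rate.

Suppose $z(x)\ne0$, since otherwise the pair contributes nothing. Put $\hat M=\int\hat G^\pm d\xi\le CV$. For non-negative functions $f,\hat f$ we have
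$$\int\Big|\frac f{\int f}-\frac{\hat f}{\int\hat f}\Big|\le\frac{2\int|f-\hat f|}{\int\hat f}.$$
The joint rate of the marks $(\xi,\xi')$ therefore differs from $\hat G^+(\xi)\hat G^-(\xi')/\hat M$ by $O(\delta V^2U)$ in total variation. The denominator $\hat M$ cancels against the departure rate in this estimate.

For the comparison rate, the mean displacement per unit time is exactly
$$\frac\delta{\hat M}\iint(\xi'-\xi)\,\hat G^+(\xi)\hat G^-(\xi')\,d\xi\,d\xi'=-\int\xi\,(z\cdot\nabla\kappa)\,d\xi=z. \tag{4.7}$$
Taylor's formula gives
$$g(T_\eta x)-g(x)=\eta\cdot Dg+O(\delta^2V^cU^{n+2}),\qquad|\eta\cdot Dg|\le C\delta V^cU^{n+1}.$$
Together, these estimates yield
$$|(J_{ij}-z\cdot D)g|\le C\delta^2V^cU^{n+2}. \tag{4.8}$$

**Irregular states.** Here $1\le\delta V^2U/\varepsilon$. By eq. (4.5), both $\Lambda^\pm_{ij}|g|$ and $|z\cdot Dg|$ are then bounded by the right-hand side of eq. (4.8). It remains to control the value of $g$ at the landing point $x'$.

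The point $x'$ is also irregular, if regularity is defined there with radius $R+20$ and a smaller $\varepsilon$. Otherwise the reverse exchange would change $V$ and $U$ by bounded factors only, and $x$ would be regular. By eq. (3.1), landing points are distributed as $\Lambda_{ij}^-\mu$. Their contribution is thus bounded by the average of $\Lambda^-_{ij}|g|$ over irregular states, which has just been estimated.

Summing over pairs with eq. (4.4) proves eq. (4.3).

These bounds also supply the integrability needed for Dynkin's formula. If $\mathcal C_t$ denotes the evolution from $-\delta/2$ to $t$, then
$$\mathcal C_tg=g+\int_{-\delta/2}^t\mathcal C_{t'}(A+\mathcal E_{t'})g\,dt'.$$
Iterate this identity on the terms $Ag$ and $A^2g$, and use contractivity. For $p\in\{1,2,3\}$ and $n+2p\le6$ we obtain
$$\Big\|\mathcal Cg-\sum_{l<p}\frac{(\delta A)^l}{l!}g\Big\|\le C\delta^p. \tag{4.9}$$

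### 4.3 The dissipative step

Only interacting pairs that meet $\mathcal N$ affect $g$. Along the line of such a channel, assumption 6 gives
$$|(\ln\nu)^{(p)}|+|a^{(p)}|/a\le C_p(VU)^p,\qquad a\le CV^c.$$
Suppose first that $hV^cU^2$ is small, with $c$ large enough. Then $\nu$, $a$ and $1+h\gamma$ vary by factors close to one over the proposal. The restrictions on the move are inactive. Because $1/10<1/8$ and $7/2<4$, the minimum in eq. (2.12) is $\Phi$. Thus
$$K_\alpha g-g=\nu(x)^{-1}\int\Phi(x,\sigma)\,[g(x_\sigma)-g(x)]\,d\sigma.$$

Substitute $\sigma=\sqrt{ha(x)}\,\varsigma$. The integral is a smooth, even function of $\sqrt h$, and each derivative in $\sqrt h$ costs at most a factor $CV^cU$. It therefore has an expansion in powers of $h$, with differential operators as coefficients. The remainder at order $h^p$ is $O(h^pV^cU^{n+2p})$.

To identify the coefficients, take $f$ and $g$ with compact support on the line. Use the symmetry of $\Phi$, expand about the midpoint of the move, and insert eq. (2.10). This gives
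$$\int\nu f(1-K_\alpha)g=h\int\nu a(1+h\gamma)f'g'+\frac{h^2}4\int\nu a^2(f'g'''+f'''g')+O(h^3).$$
Since $f'g'''+f'''g'=(f'g')''-2f''g''$, eq. (2.9) reduces the coefficient of $h^2$ to
$$\frac12\int\nu aB'f'g'-\frac12\int\nu a^2f''g''.$$
Let $\bar Sg=ag''+Bg'$, so that $h\bar S=\tau S_\alpha$. An integration by parts, using $(\nu aB)'=\nu B^2+\nu aB'$, shows that the last expression is $-\frac12\int\nu\,\bar Sf\,\bar Sg$. The coefficient of $h$ is $-\int\nu f\bar Sg$. Hence, for $p\le3$,
$$\Big|K_\alpha g-\sum_{l<p}\frac{(\tau S_\alpha)^l}{l!}g\Big|\le C\tau^pV^cU^{n+2p}. \tag{4.10}$$
If $hV^cU^2$ is not small, this bound holds term by term, because a permitted move changes $V$ and $U$ by bounded factors.

Now fix an order of the channels and put $\Pi_m=K_1\cdots K_{m-1}$. Use
$$\Pi_mg=g+\sum_{l<m}\Pi_l(K_l-1)g$$
three times, inserting eq. (4.10) each time. For $g$ of degree zero, the full product applied to $g$ equals
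$$g+\tau\sum_mS_mg+\tau^2\Big(\frac12\sum_mS_m^2+\sum_{l<m}S_lS_m\Big)g,$$
up to a sum of contractions applied to remainders.

At each state, the number of non-zero remainders is bounded by a power of $V$. By eq. (4.2), their total norm is $O(\tau^3)$. Averaging over the order turns the coefficient of $\tau^2$ into $S^2/2$. Stopping this argument earlier gives the cases $p=1,2$. Thus eq. (4.9) also holds with $(\mathcal D,\tau S)$ in place of $(\mathcal C,\delta A)$.

We multiply the three expansions in eq. (2.13), using contractivity on each remainder. The numbers of updates follow from eqs. (4.2), (4.4) and (4.5).

**Result II.** *Under assumptions 1–7, let $g$ have degree $n$, with $p\in\{1,2,3\}$ and $n+2p\le6$. Then*
$$\Big\|\mathcal Kg-\sum_{l<p}\frac{(\delta\mathcal L)^l}{l!}g\Big\|\le C\delta^p, \tag{4.11}$$
*with $C$ independent of $N$ and $L$. In particular, the one-step weak error on observables of degree zero is $O(\delta^3)$. In equilibrium, a particle takes part on average in at most $C$ dissipative updates and $C\delta$ conservative events per step.*

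There is a consequence valid at all times. For a bounded function $f$, write $c_g(m)=\langle f(x_0)g(x_m)\rangle$ along the stationary chain. Apply eq. (4.11) to $g$ of degree zero and to $\mathcal Lg$, and sum over steps. Uniformly in $N$ and $m$,
$$\Big|c_g(m)-c_g(0)-\frac\delta2\sum_{l<m}\big[c_{\mathcal Lg}(l)+c_{\mathcal Lg}(l+1)\big]\Big|\le C\sup|f|\,(m\delta)\,\delta^2. \tag{4.12}$$
The exact evolution equations for equilibrium correlations thus hold with a second-order residual.

### 4.4 Convergence at finite times

**The complete algorithm.** Fix $N$ and take all particles as the base. Constants may now depend on $N$ and on $t=m\delta$. Let $g$ have bounded derivatives of all orders and vanish for large $E$.

Choose a smooth function $\vartheta$ that increases from zero on $(-\infty,1/2]$ to one on $[1,\infty)$. Multiply each $a$ by $\vartheta(u_i/\epsilon)^2\vartheta(u_j/\epsilon)^2$. The resulting diffusion $\mathcal L_\epsilon$ has smooth coefficients on the compact region of bounded energy. Hence $e^{t\mathcal L_\epsilon}g$ has bounded derivatives, and integration by parts shows that $\mu$ is stationary. This diffusion agrees with DPDE on $\Omega_\epsilon=\{\min u_i>\epsilon\}$.

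The function $b=1-\prod_i\vartheta(u_i/2\epsilon)$ equals one outside $\Omega_\epsilon$ and vanishes on $\Omega_{2\epsilon}$. It has degree zero, uniformly in $\epsilon$. Equation (4.2) gives $\|b\|+\|\mathcal Lb\|\le C\epsilon^4$.

Stop each stationary process when it leaves $\Omega_\epsilon$. The probability of leaving by time $t$ is bounded as follows:

- for the diffusion, by $\|b\|+t\|\mathcal Lb\|\le C\epsilon^4$;
- for the algorithm, by $\|b\|+m\|\mathcal Kb-b\|\le C(\epsilon^4+\delta)$.

The first bound shows that DPDE is well defined for $\mu$-almost every initial state.

On $\Omega_\epsilon$, eq. (4.11) shows that $\mathcal K$ and $e^{\delta\mathcal L_\epsilon}$ differ by $O(\delta^3)$ in norm when applied to $e^{t'\mathcal L_\epsilon}g$, for $t'\le t$. The constant depends on $\epsilon$. Summing these differences along the stopped chain gives
$$\|\mathcal K^mg-e^{t\mathcal L}g\|\le C_\epsilon\delta^2+C(\epsilon^4+\delta). \tag{4.13}$$
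Convergence follows on letting $\delta\to0$ and then $\epsilon\to0$.

**The conservative part.** Constants are again independent of $N$. Iterate $\mathcal C$ alone, and compare it with the Newtonian trajectory from the same equilibrium initial state. Let $\Delta q_i$ and $\Delta v_i$ be the differences, with positions unwrapped, and put
$$e_i=\min(1,|\Delta q_i|)+|\Delta v_i|.$$

The estimate (4.3) applies to $v_1$, and also to the unwrapped $q_1$, whose increments are bounded. These variables therefore satisfy Newton's equations up to a drift of mean size $O(\delta^2)$ and a martingale. The martingale has jumps of size at most $2\delta$ at a bounded mean rate, so its variance is $O(\delta^2t)$.

Let $n_1$ count the particles that are within range of particle 1 in either trajectory. The force is bounded and Lipschitz, and the particles are exchangeable. Hence
$$\langle e_1(t)\rangle\le C\delta+C\int_0^t\langle(1+n_1)e_1\rangle\,dt'.$$
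Both trajectories are stationary, so $\langle e_1^2\rangle\le C$. By eq. (4.1), the probability of at least $l$ neighbours in either one is at most $C^l/l!$. We can thus choose $n_*=o(\ln1/\delta)$ such that $\langle n_1^2\mathbf 1_{n_1>n_*}\rangle\le\delta^2$.

The Cauchy–Schwarz inequality gives $\langle n_1e_1\rangle\le n_*\langle e_1\rangle+C\delta$. Gronwall's inequality then yields
$$\langle e_1(t)\rangle\le C\delta\,e^{C(1+n_*)t}=\delta^{1-o(1)}. \tag{4.14}$$

### 4.5 Analysis of a particular system

Take $s=\phi\ln u$, with $\phi>5$ and $2\phi$ an integer. Suppose that $a=u_iu_j\tilde a$ in both channels, where $\tilde a$ is positive and smooth up to $u=0$. This includes a conductivity independent of temperature together with a friction proportional to $\theta_i+\theta_j$. We fix $N$ and take $g$ as in eq. (4.13).

Write $u_i=|y_i|^2/2$ with $y_i\in\mathbb R^{2\phi+2}$. Lebesgue measure in $y_i$ then induces the weight $u_i^\phi du_i$. For each pair of components $A',B'$, introduce the fields
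$$\begin{aligned}
W^h&=y_j^{B'}\partial_{y_i^{A'}}-y_i^{A'}\partial_{y_j^{B'}},\\
W^f&=y_i^{A'}y_j^{B'}\,\hat r_{ij}\cdot(\partial_{v_i}-\partial_{v_j})-\tfrac12(\hat r_{ij}\cdot v_{ij})\big(y_j^{B'}\partial_{y_i^{A'}}+y_i^{A'}\partial_{y_j^{B'}}\big).
\end{aligned}$$
They are divergence-free and conserve $E$. On functions of $(q,v,u)$ they act as $y_i^{A'}y_j^{B'}Y$.

The operator $\frac14\sum_{A',B'}W\,\omega\tilde a\,W$ is invariant under rotations of each $y_i$. On these functions its quadratic form is that of $S_\alpha$, because $\sum_{A',B'}(y_i^{A'}y_j^{B'})^2=4u_iu_j$. It therefore coincides with $S_\alpha$ on them.

DPDE is thus the projection of a diffusion with smooth drift and noise coefficients, on a compact region of bounded energy. It follows that $e^{t'\mathcal L}g$ has bounded derivatives in $(q,v,y)$ for $t'\le t$. Since $\partial_u=|y|^{-1}\partial_{|y|}$, it has degree zero, uniformly in $t'$. Each term of
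$$\mathcal K^mg-e^{m\delta\mathcal L}g=\sum_{l<m}\mathcal K^l(\mathcal K-e^{\delta\mathcal L})\,e^{(m-l-1)\delta\mathcal L}g$$
is then $O(\delta^3)$ by eq. (4.11). We collect the conclusions of the last two subsections.

**Result III.** *Under assumptions 1–7, fix a time $t=m\delta$, and let $g$ have bounded derivatives of all orders and vanish for large $E$.*

1. *At fixed $N$, $\|\mathcal K^mg-e^{t\mathcal L}g\|\to0$ as $\delta\to0$.*
2. *For the models of this subsection, that error is $O(\delta^2)$ at fixed $N$.*
3. *Uniformly in $N$, the conservative part started in equilibrium follows the Newtonian trajectory with mean error per particle at most $\delta^{1-o(1)}$.*

## 5 Conclusions

Two aspects of DPDE have been treated. The first is thermodynamic consistency. Detailed balance, obtained to first order in ref. [1] and exactly for the dissipative updates in ref. [8], now holds exactly for the complete step. It holds together with exact conservation of energy and momentum and with positive internal energies, for arbitrary smooth temperature dependence of the dissipative coefficients.

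The second is the price of this exactness. Equation (2.6) resolves the Verlet error into pair terms, and eq. (2.8) allows each term to be compensated locally. The corrections have size $O(\delta)$ and occur at a bounded mean rate per particle. The one-step error retains second weak order, however large the system.

The results have limits. The accuracy estimates are equilibrium averages and require assumptions 5–7. For the complete algorithm, uniformity in $N$ is proved for the one-step error and for the residual (4.12), but not for the global error. The conservative jumps do not conserve the angular momentum of a pair exactly. Walls and ergodicity have not been considered. We have counted updates rather than the trials needed to generate them, and no simulations are reported, so practical efficiency remains to be assessed.
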